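\documentclass[12pt,a4paper]{amsproc}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=29mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the Caprace--Thom theorem]
{A short proof of the Caprace--Thom mixing theorem for automorphism groups of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

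\begin{document}

\begin{abstract}
Let $G$ be a closed, type-preserving, Weyl-transitive group of automorphisms of a thick locally finite building of finite rank. Caprace and Thom showed that a non-mixing unitary representation of $G$ is Bekka amenable on some parabolic subgroup of minimal non-spherical type. We give a short proof that uses no Hecke algebra and no spectral criterion. It rests on one inclusion between stabilizers: if a chamber $y$ lies on a minimal gallery from $x$ to $z$, then $G_y\subset G_xG_z$. We also show that, in minimal non-spherical type, weak mixing implies mixing whatever the thickness.
\end{abstract}

\maketitle

\section{Introduction}

A continuous unitary representation of a locally compact group is \textbf{mixing} if its matrix coefficients tend to zero at infinity. The group has the \textbf{Howe--Moore property} if non-zero fixed vectors are the only obstruction to mixing. After the theorem of Howe and Moore on simple groups over local fields \cite{HM}, the property was obtained for groups acting on trees by Lubotzky--Mozes \cite{LM} and Burger--Mozes \cite{BM}; see \cite{Cio} for a common treatment. Caprace and Thom \cite{CT} recently proved a mixing theorem that covers buildings of every type. The purpose of this note is to give a simpler proof of their theorem.

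We first fix notation; our reference for buildings is \cite{AB}. Throughout, $X$ is a thick locally finite building of type $(W,S)$, with $S$ finite and Weyl distance $\delta$. The group $G\leq\Aut(X)$ is closed, type-preserving and \textbf{Weyl-transitive}: for each $w\in W$, the pairs of chambers $(x,y)$ with $\delta(x,y)=w$ form one $G$-orbit. We write $G_x$ for the stabilizer of a chamber $x$, choose a chamber $c_0$, and set $B=G_{c_0}$. For $J\subset S$, the \textbf{parabolic subgroup} $P_J$ is the stabilizer of the $J$-residue of $c_0$. The set $J$ is \textbf{spherical} if it generates a finite subgroup of $W$, and \textbf{minimal non-spherical} if it is minimal among the sets that do not.

A unitary representation $\rho$ is \textbf{amenable in the sense of Bekka} \cite{Bek} if $\rho\otimes\ol\rho$ weakly contains the trivial representation. This means that $\rho\otimes\ol\rho$ has unit vectors that are almost invariant, uniformly on compact sets \cite[Corollary~F.1.5]{BHV}.

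\begin{thmintro}[Caprace--Thom]\label{thm:A}
For every unitary representation $\pi$ of $G$, at least one of the following is true.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The representation $\pi$ is mixing.
\item For some minimal non-spherical $J\subset S$, the restriction $\pi|_{P_J}$ is amenable in the sense of Bekka.
\end{enumerate}
\end{thmintro}

The proof in \cite{CT} takes place in the Iwahori--Hecke algebra, with basis $(T_w)$. Using the quadratic relation and the positivity of the structure constants, it finds enough reflections in the support of $T_w^**T_w$ to generate a parabolic subgroup. A spectral criterion for Markov operators \cite[Proposition~G.4.2]{BHV} then bounds the norm of $T_w$ in $\pi\otimes\ol\pi$. Finally, trace estimates for finite rank projections carry the decay back to $\pi$.

We work instead with the orthogonal projections $e_x$ onto the $G_x$-fixed vectors of $\pi\otimes\ol\pi$, and with the inclusion
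\[
G_y\subset G_xG_z\qquad\text{for $y$ on a minimal gallery from $x$ to $z$.}
\]
This inclusion replaces all the Hecke algebra computations. It shows that $\norm{e_xe_z}$ is submultiplicative along minimal galleries, and also that two distant chamber stabilizers generate a group containing a non-spherical parabolic subgroup. The spectral criterion is no longer needed, because $\norm{e_xe_z}=1$ gives almost invariant vectors by Pythagoras' theorem. The trace estimates give way to the fact that a sum of squares dominates each of its terms.

We keep two ideas from \cite{CT}: passing to $B$-fixed vectors in $\pi\otimes\ol\pi$, and cutting a gallery into blocks of a fixed length. The number $\norm{e_xe_z}$ is in fact the norm of the Hecke operator considered there. The inclusion above is a form of the classical rule $BuB\cdot BvB=BuvB$ for length-additive products, and the generation statement goes back to Tits in the case of $BN$-pairs (see \cite[Ch.~IV, \S2]{Bou} and \cite[\S6.2]{AB}). Both are proved below. Angles between subspaces of fixed vectors are a familiar tool for property~(T), see \cite{DJ,Kas}.

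When $S$ itself is minimal non-spherical, the same projections give more.

\begin{thmintro}\label{thm:B}
Assume that $S$ is minimal non-spherical. If a unitary representation of $G$ has no non-zero finite-dimensional subrepresentation, then it is mixing.
\end{thmintro}

\begin{corintro}\label{cor:C}
Assume that $S$ is minimal non-spherical. Then $G$ has the Howe--Moore property if and only if it has no proper open subgroup of finite index. In particular, it has that property if its only compact quotient is trivial.
\end{corintro}

Caprace and Thom reach these conclusions through property~(T), which in compact hyperbolic type requires lower bounds on the thickness. They raise the possibility of removing the bounds in \cite[\S7]{CT}. Property~(T) can fail in small thickness, see \cite[Proposition~7.1]{CT} and the work of Caprace--Lou\'e--Thom \cite{CLT}, and to our knowledge Theorem~\ref{thm:B} is new for those compact hyperbolic buildings. Its proof uses a variant of Sakai's argument on quasi-periodic products of projections \cite{Sak}.

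\medskip
Section~\ref{sec:stab} contains the lemma on stabilizers, and Section~\ref{sec:decay} completes the proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, which play no role in that proof, are treated in Section~\ref{sec:minimal}. We close with a question.

\section{Stabilizers along a minimal gallery}\label{sec:stab}

A \textbf{gallery of type} $(s_1,\dots,s_n)$ is a sequence of chambers $x_0,\dots,x_n$ with $\delta(x_{k-1},x_k)=s_k\in S$ for all $k$. We use two basic facts \cite[Ch.~5]{AB}. A gallery is minimal if and only if its type is a reduced word, and then $\delta(x_0,x_n)=s_1\cdots s_n$. The $J$-residue of a chamber consists of the chambers joined to it by a gallery whose type has all its letters in $J$.

Balls for the gallery distance $\dist$ are finite, and the groups $G_x$ are compact and open. Since $S$ is finite, only finitely many elements of $W$ lie in a finite subgroup $\langle J\rangle$ with $J\subset S$. We can therefore fix $L\geq1$ such that \emph{the letters of any reduced word of length at least $L$ form a non-spherical set}.

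\begin{lemma}\label{lem:stab}
Let $x_0,\dots,x_n$ be a minimal gallery of type $(s_1,\dots,s_n)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $G_{x_k}\subset G_{x_0}G_{x_n}$ for every $k$.
\item If $x_0=c_0$, then the group $H=\langle G_{x_0},G_{x_n}\rangle$ contains $P_J$ for every $J\subset\{s_1,\dots,s_n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\in G_{x_k}$. The gallery $x_0,\dots,x_k,gx_{k+1},\dots,gx_n$ has the same reduced type as the given one, so $\delta(x_0,gx_n)=\delta(x_0,x_n)$. By Weyl-transitivity, $gx_n=bx_n$ for some $b\in G_{x_0}$. Thus $g\in bG_{x_n}$.

(ii) By (i), the group $H$ contains every $G_{x_k}$. As $X$ is thick, the panel shared by $x_{k-1}$ and $x_k$ contains a third chamber $y$. By Weyl-transitivity, an element of $G_{x_k}$ sends $x_{k-1}$ to $y$, and an element of $G_{x_{k-1}}$ sends $y$ to $x_k$. Hence every $x_k$ lies in the orbit $Hc_0$.

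Suppose that $x\in Hc_0$ and $\delta(x,x')=s_k$. Choose $h\in H$ with $hx=x_{k-1}$. Then $hx'\in G_{x_{k-1}}x_k$, so $x'\in Hc_0$. It follows that $Hc_0$ contains the $J$-residue of $c_0$. Therefore $P_J\subset HB=H$.
\end{proof}

\section{Decay of matrix coefficients}\label{sec:decay}

Let $\pi$ be a unitary representation of $G$, and let $\sigma=\pi\otimes\ol\pi$. For a chamber $x$, the orthogonal projection onto the $G_x$-fixed vectors of $\sigma$ is
\[
e_x=\int_{G_x}\sigma(g)\,dg,
\]
where $dg$ is the Haar probability measure of $G_x$.

\subsection{Products of two projections}

Since $e_{gx}=\sigma(g)e_x\sigma(g)^{-1}$, the norm $\norm{e_xe_z}$ depends only on $\delta(x,z)$. The group $W$ has finitely many elements of each length, so we may set
\[
a_n=\max\{\norm{e_xe_z}:\dist(x,z)=n\}\in[0,1],
\]
with $a_n=0$ if there is no such pair.

\begin{lemma}\label{lem:product}
If $y$ lies on a minimal gallery from $x$ to $z$, then $e_xe_z=e_xe_ye_z$. Consequently $a_{m+n}\leq a_ma_n$ for all $m,n\geq0$.
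\end{lemma}

\begin{proof}
Every $g\in G_y$ belongs to $G_xG_z$ by Lemma~\ref{lem:stab}(i), so $e_x\sigma(g)e_z=e_xe_z$. Integrating over $G_y$ gives the identity. As $e_y^2=e_y$, it implies $\norm{e_xe_z}\leq\norm{e_xe_y}\,\norm{e_ye_z}$.
\end{proof}

\begin{lemma}\label{lem:square}
If $\pi$ is not mixing, then there are a $B$-fixed vector $v$ of $\sigma$ and a number $\alpha>0$ such that $\norm{e_xv}\geq\alpha$ for infinitely many chambers $x$.
\end{lemma}

\begin{proof}
Any vector of $\pi$ is approximated by its averages over small open subgroups of $B$, and these averages have finite $B$-orbits. Since $C_0(G)$ is closed under uniform limits, there are vectors $\xi,\eta$ with finite $B$-orbits such that $\ip{\pi(g)\xi}{\eta}$ does not vanish at infinity. The vectors
\[
u=\sum_{\xi'\in\pi(B)\xi}\xi'\otimes\ol{\xi'}
\qquad\text{and}\qquad
v=\sum_{\eta'\in\pi(B)\eta}\eta'\otimes\ol{\eta'}
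\]
are $B$-fixed. As $\sigma(g)u$ is fixed by $G_{gc_0}$, we get
\[
\abs{\ip{\pi(g)\xi}{\eta}}^2
\leq\sum_{\xi',\eta'}\abs{\ip{\pi(g)\xi'}{\eta'}}^2
=\ip{\sigma(g)u}{v}
\leq\norm{u}\,\norm{e_{gc_0}v}.
\]
The left side is bounded away from zero on a set that meets infinitely many of the compact cosets $gB$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Assume that $\pi$ is not mixing, and take $v$ as in Lemma~\ref{lem:square}. Since $\norm{e_xv}=\norm{e_xe_{c_0}v}\leq a_{\dist(x,c_0)}\norm{v}$, the sequence $(a_n)$ does not tend to zero. But $a_n\leq a_L^{\lfloor n/L\rfloor}$ for $n\geq L$ by Lemma~\ref{lem:product}. Hence $a_L=1$.

Thus $\norm{e_ze_{c_0}}=1$ for some chamber $z$ at distance $L$ from $c_0$. In other words, there are $B$-fixed unit vectors $u_i$ with $\norm{e_zu_i}\to1$. Then
\[
\norm{u_i-e_zu_i}^2=1-\norm{e_zu_i}^2\longrightarrow0,
\]
so the subgroup
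\[
\{g\in G:\norm{\sigma(g)u_i-u_i}\to0\}
\]
contains $G_z$ as well as $B$. By Lemma~\ref{lem:stab}(ii) and the choice of $L$, it contains $P_J$ for some minimal non-spherical $J$. The convergence is uniform on compact subsets of $P_J$, because such a set meets only finitely many cosets $gB$ and each $u_i$ is $B$-fixed. So $\sigma|_{P_J}$ has almost invariant vectors, which is assertion~(ii).
\qed

\section{The minimal non-spherical case}\label{sec:minimal}

In this section $S$ is minimal non-spherical. Thus every reduced word of length at least $L$ involves all the elements of $S$.

We keep the notation of Section~\ref{sec:decay}. For $s\in S$, let $q_s+1\geq3$ be the number of chambers in an $s$-panel, and let $p_s$ be the orthogonal projection onto the $P_{\{s\}}$-fixed vectors of $\sigma$. If $u$ is $B$-fixed, then $\sigma(g)u$ depends only on the chamber $gc_0$, and $p_su$ is the mean of these vectors over the $s$-panel of $c_0$. If $\delta(c_0,hc_0)=s$, then $e_{c_0}\sigma(h)u$ is their mean over the $q_s$ chambers of that panel other than $c_0$. Therefore
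\begin{equation}\label{eq:step}
e_{c_0}\sigma(h)u=p_su-q_s^{-1}(1-p_s)u.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume that $\pi$ is not mixing. We shall find a non-zero $G$-fixed vector of $\sigma$. This suffices, since $\pi\otimes\ol\pi$ has such a vector exactly when $\pi$ has a non-zero finite-dimensional subrepresentation \cite[Proposition~A.1.12]{BHV}.

Take $v$ and $\alpha$ as in Lemma~\ref{lem:square}. If $y$ lies on a minimal gallery from $c_0$ to $x$, then $e_xv=e_xe_yv$ by Lemma~\ref{lem:product}, so $\norm{e_yv}\geq\norm{e_xv}$. By K\"onig's lemma, there is an infinite gallery $c_0,c_1,\dots$ with $\dist(c_0,c_n)=n$ and $\norm{e_{c_n}v}\geq\alpha$ for all $n$. Let $(s_1,s_2,\dots)$ be its type. Choose $g_n\in G$ with $g_nc_0=c_n$, and set
\[
v_n=\sigma(g_n)^{-1}e_{c_n}v,\qquad d_n=v_{n-1}-v_n.
\]
The vectors $v_n$ are $B$-fixed, with $v_0=v$ and $\alpha\leq\norm{v_n}\leq\norm v$.

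The relation $e_{c_n}v=e_{c_n}e_{c_{n-1}}v$ reads $v_n=e_{c_0}\sigma(g_n^{-1}g_{n-1})v_{n-1}$. Writing $q=q_{s_n}$, we deduce from \eqref{eq:step} that
\begin{equation}\label{eq:increment}
d_n=(1+q^{-1})(1-p_{s_n})v_{n-1}
\end{equation}
and
\[
\norm{v_{n-1}}^2-\norm{v_n}^2
=(1-q^{-2})\norm{(1-p_{s_n})v_{n-1}}^2
=\frac{q-1}{q+1}\norm{d_n}^2
\geq\frac13\norm{d_n}^2.
\]
Summing over $n$ gives $\sum_n\norm{d_n}^2\leq3\norm v^2$.

Put $\varepsilon_n=\norm{d_{n+1}}+\dots+\norm{d_{n+L}}$, so that $\sum_n\varepsilon_n^2<\infty$. Each $s\in S$ equals $s_k$ for some $k$ with $n<k\leq n+L$. By \eqref{eq:increment},
\begin{equation}\label{eq:almost}
\norm{(1-p_s)v_n}\leq\norm{v_n-v_{k-1}}+\norm{(1-p_s)v_{k-1}}\leq\varepsilon_n.
\end{equation}
Again by \eqref{eq:increment}, we have $d_k=(1-p_{s_k})d_k$ for all $k$. Hence
\[
\abs{\ip{v-v_n}{v_n}}
\leq\sum_{k=1}^n\abs{\ip{d_k}{(1-p_{s_k})v_n}}
\leq\varepsilon_n\sum_{k=1}^n\norm{d_k}
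\leq\sqrt{3n}\,\varepsilon_n\norm v.
\]
Since $\sum\varepsilon_n^2$ converges and $\sum 1/n$ does not, there is a subsequence along which $\sqrt n\,\varepsilon_n\to0$. We may assume that $v_n$ converges weakly along it, say to $v_\infty$. Then $\ip{v}{v_\infty}=\lim\norm{v_n}^2\geq\alpha^2$, so $v_\infty\neq0$. By \eqref{eq:almost}, the vector $v_\infty$ is fixed by every $P_{\{s\}}$. These subgroups generate $G$, because any two chambers are joined by a gallery.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We claim that the kernel $N$ of any finite-dimensional unitary representation of $G$ is open and of finite index. It is open because $G$ has arbitrarily small open subgroups, whereas a Lie group has no small subgroups.

Let $y$ be a chamber at distance $n$ from $c_0$; one exists for each $n$, since $W$ is infinite. By thickness, at least $2^n$ galleries of a given reduced type of length $n$ start at $c_0$, and their endpoints are distinct \cite[Ch.~5]{AB}. Weyl-transitivity and the normality of $N$ give
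\[
2^n\leq\abs{By}\leq[B:B\cap N]\,\abs{Ny}=[B:B\cap N]\,\abs{Nc_0}.
\]
So $Nc_0$ is infinite, and some $g\in N$ satisfies $\dist(c_0,gc_0)\geq L$. The subgroup $NB$ contains $B$ and $gBg^{-1}=G_{gc_0}$, hence it contains $P_S=G$ by Lemma~\ref{lem:stab}(ii). This proves the claim.

If $G$ has no proper open subgroup of finite index, then its finite-dimensional unitary representations are trivial, and Theorem~\ref{thm:B} yields the Howe--Moore property. Otherwise $G$ has a non-trivial finite discrete quotient. A non-trivial irreducible representation of that quotient has no non-zero fixed vector, and it is not mixing for $G$ because its kernel is not compact.
\end{proof}

\section{Further directions}

For a building of arbitrary type, must a non-mixing representation of $G$ have a non-zero finite-dimensional subrepresentation on some non-spherical $P_J$? The proof of Theorem~\ref{thm:B} does not decide this, as it needs every generator to recur with bounded gaps along the gallery. Without bounded gaps, products of finitely many orthogonal projections can fail to converge in norm, as shown by Paszkiewicz \cite{Pas} and Kopeck\'a--M\"uller \cite{KM}. It would be interesting to know whether their examples can be adapted to groups acting on right-angled buildings.

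\end{document}
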